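\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}[1]{\mathcal R_{\mathrm{#1}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\MM}{\mathbb M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The optimal Berger--Wang formula]{Topological radicals and the optimal Berger--Wang formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03; Secondary 46H05}
\keywords{Joint spectral radius, Berger--Wang formula, topological radical, polynomial identity}

\begin{abstract}
It is shown that the hypocompact radical in the generalized Berger--Wang formula can be replaced by a larger hereditary topological radical, which contains every one-sided ideal with a polynomial identity. Two questions of Turovskii and Shulman on the optimal form of the formula are answered in the negative. A Banach algebra need not have a largest ideal for which the formula holds, and the spectral radius need not be continuous on the largest radical for which it holds.
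\end{abstract}
\maketitle

\section{Introduction}

For a bounded subset $M$ of a complex normed algebra $A$, let $\|M\|$ be the supremum of the norms of its elements and $M^n$ the set of products of $n$ of them. The \emph{joint spectral radius} (JSR) of Rota and Strang \cite{RS} and the \emph{BW-radius} of $M$ are
\[
\rho(M)=\lim_n\|M^n\|^{1/n},\qquad r(M)=\sup_n r_n(M),\quad\text{where } r_n(M)=\sup_{a\in M^n}\rho(a)^{1/n}.
\]
Berger and Wang \cite{BW} proved that these numbers coincide for bounded sets of matrices. For a pair of operators they may differ \cite{Gu}, and the general formulas contain an additional term. A closed ideal $J$ of $A$ is called a \emph{BW-ideal} if
\begin{equation}\label{bw}
\rho(M)=\max\{\rho(M/J),r(M)\}
\end{equation}
for all precompact $M\subset A$, where $M/J$ is the image of $M$ in $A/J$. The larger $J$ is, the more \eqref{bw} says. If one can take $J=A$, then $A$ is a \emph{Berger--Wang algebra}.

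The main theorem of Turovskii and Shulman \cite{TS} states that the hypocompact radical $\R{hc}(A)$ is a BW-ideal. In particular this applies to the ideal $\mathcal K(\mathcal X)$ of compact operators on a Banach space, a case for which Morris \cite{Mor} found an ergodic proof. The formula is extended in \cite{TS} to the radical $\R{hc}^r\vee\R{cq}^a$, which also absorbs commutative and compactly quasinilpotent ideals. Later it was proved in \cite{TR5} that GCR $C^*$-algebras are Berger--Wang algebras with continuous JSR. A further account of the subject is given in \cite{KST}.

The search for the best formula of this type led to two questions in \cite{TS}. The first, repeated in \cite[Section 3.4]{KST}, is whether every algebra has a largest BW-ideal. The second concerns the largest topological radical $\R{bw}$ whose values are BW-ideals, the existence of which is proved in \cite{TS}. It asks whether the JSR is continuous at a precompact set $M$ whenever $\rho(M/\R{bw}(A))<\rho(M)$.

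We first strengthen the formula. We construct a hereditary topological radical $\R{tm}$, the \emph{tame radical}, and prove that
\begin{equation}\label{main}
\rho(M)=\max\{\rho(M/\R{tm}(A)),r(M)\}
\end{equation}
for every precompact subset of every normed algebra (Theorem \ref{formula}). This radical is strictly larger than $\R{hc}^r\vee\R{cq}^a$. It contains the GCR ideals of $C^*$-algebras and all one-sided ideals that satisfy a polynomial identity. The proof reduces the problem to a centrally closed prime quotient with the same JSR, and applies the theorem of \cite{TS} there.

We then answer both questions. Theorem \ref{nolargest} gives a Banach algebra which is the sum of two BW-ideals and yet contains a pair $M$ with $r(M)=0$ and $\rho(M)=1$. So in general there is no best formula \eqref{bw}, although there is one if the formula is required to persist in quotients (Proposition \ref{stable}). Theorem \ref{discont} gives a simple unital Banach algebra $A=\R{bw}(A)$ in which even the ordinary spectral radius is discontinuous.

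The examples use several classical ideas. The pair $M$ is of Guinand's type \cite{Gu}. The discontinuity is modelled on Kakutani's weighted shift (see \cite{Ri}), and simplicity is obtained by Goodearl's form of inductive limit \cite{Go}. The main work is to prove \eqref{bw} for \emph{all} sets in these algebras. For this we use identities between traces of finite-dimensional representations.

\section{Some auxiliary results}

\subsection{Known facts on radicals}
Ideals are two-sided unless stated otherwise, and $\mathrm L_a$, $\mathrm R_a$ are the operators of left and right multiplication by $a$. An element $a$ is \emph{compact} if $\mathrm W_a=\mathrm L_a\mathrm R_a$ is a compact operator. Continuity of the JSR refers to the Hausdorff distance between bounded sets.

A \emph{hereditary topological radical} (HTR) on Banach algebras assigns to each $A$ a closed ideal $\mathcal P(A)$ so that
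\begin{itemize}
\item[(H1)] $\varphi(\mathcal P(A))\subset\mathcal P(B)$ for every continuous epimorphism $\varphi:A\to B$;
\item[(H2)] $\mathcal P(A/\mathcal P(A))=0$;
\item[(H3)] $\mathcal P(J)=J\cap\mathcal P(A)$ for every closed ideal $J$.
\end{itemize}
Its \emph{regular extension} $\mathcal P^r(A)=A\cap\mathcal P(\widehat A)$, where $\widehat A$ is the completion, is an HTR on normed algebras \cite[Section 3]{TS}. A topological radical is a \emph{BW-radical} if all its values are BW-ideals. We need the following properties of the hypocompact radical $\R{hc}$ and the compactly quasinilpotent radical $\R{cq}$, both of which are HTRs. The numbers in brackets refer to \cite{TS}.

\begin{theorem}[\cite{TS}]\label{known}
Let $M$ be a precompact subset of a normed algebra $A$.
\begin{itemize}
\item[(a)] If $J$ is the closure of the union of a chain of closed ideals $J_\alpha$, then $\rho(M/J)=\inf_\alpha\rho(M/J_\alpha)$ \emph{[4.10]}.
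\item[(b)] $\rho(M/\R{cq}(A))=\rho(M)$. An element $a$ lies in $\R{cq}(A)$ if and only if $\rho(aN)=0$ for all precompact $N\subset A$ \emph{[3.3]}.
\item[(c)] $\R{hc}(A)\ne0$ if and only if $A$ has a non-zero compact element \emph{[3.8, 3.12]}. If $\rho(M/\R{hc}(A))<\rho(M)$, then $r(M)=\rho(M)$ and the JSR is continuous at $M$ \emph{[4.11, 6.3]}.
\item[(d)] The JSR is upper semicontinuous. If it is continuous at $M/J$ and $\rho(M/J)=\rho(M)$, then it is continuous at $M$ \emph{[Section 6]}.
\end{itemize}
\end{theorem}

The radical $\R{cq}^a$ assigns to $A$ its largest ideal commutative modulo $\R{cq}(A)$. It coincides with its regular extension \cite[Section 5]{TS}.

\subsection{Traces of matrix products}
The non-empty closed subsets of a closed ball in the matrix algebra $\MM_d$ form a compact metric space. The functions $r_n$ are continuous on it, and so is $\rho$, by Theorem \ref{known}(c,d).

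By a \emph{system} of size $d$ we mean a bounded map $\pi:S\to\MM_d$ on a set $S$ with a distinguished non-empty subset $S_0$. We extend $\pi$ multiplicatively to formal products $F$ of elements of $S$. The \emph{constituents} of $\pi$ are the irreducible diagonal blocks in a unitary block triangular form of $\pi$, zero blocks of size one being allowed. They are unique up to equivalence, and $\rho(\pi S)$ is the largest of their JSRs.

Call $\pi$ \emph{$L$-good} if every constituent $\sigma$ satisfies
\[
\rho(\sigma S)\ge 1/2\quad\Longrightarrow\quad r_L(\sigma S_0)>1/4 .
\]
This is a property of the pair of compact sets $(\overline{\pi S},\overline{\pi S_0})$. A class of systems of one size is \emph{uniformly $L$-good} if their pairs lie in a compact set of $L$-good pairs. Two systems $\pi,\pi'$ with the same $S$ and $S_0$, possibly of different sizes, are \emph{$(C,T)$-close} if
\begin{equation}\label{close}
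|\tr\pi F-\tr\pi'F|\le C\,4^{-n}
\end{equation}
for all products $F$ of length $n$, $1\le n\le T$. Note that systems of size $d$ bounded by $K$ are $(1,T)$-close as soon as their uniform distance is small enough in terms of $d,K,T$.

\begin{lemma}\label{good}
Fix $d$, $K$ and $C$.
\begin{itemize}
\item[(a)] There are $L$ and $\beta>0$ such that the systems of size $d$ bounded by $K$, for which $\pi S_0$ is a $\beta$-net in $\pi S$, form a uniformly $L$-good class.
\item[(b)] If $\cG$ is uniformly $L$-good, then so are the class of direct sums of a fixed number of members of $\cG$ and the class of orthogonal direct summands, of a fixed size, of members of $\cG$.
\item[(c)] If $\cG$ is uniformly $L$-good, then for some $T$ so is the class of systems of size $d$, bounded by $K$, which are $(C,T)$-close to a member of $\cG$.
\item[(d)] There is $T$ such that $\rho(\pi S)<1/2$ for every system $\pi$ of size $d$, bounded by $K$, which is $(C,T)$-close to the zero system.
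\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Berger--Wang theorem, the increasing open sets $\{r_{n!}>1/3\}$ cover the compact family of closed sets $N\subset\MM_d$ with $\|N\|\le K$ and $\rho(N)\ge1/2$. So $r_L>1/3$ on this family for some $L$. Uniform continuity of $r_L$ gives $\beta$ such that $r_L>1/4$ on all $\beta$-nets of such sets. Apply this to the constituents, padded with zeros. The condition of being a $\beta$-net is closed, so the class is uniformly good.

(b) Given uniformly bounded systems $\pi_i:S_i\to\MM_d$ and a free ultrafilter on $\mathbb N$, define their \emph{ultralimit} on $\prod S_i$, with distinguished subset $\prod S_{0,i}$, by $(f_i)\mapsto\lim\pi_i(f_i)$. Its pair is the limit of the pairs of the $\pi_i$. Thus a bounded class is uniformly good exactly when all ultralimits of its members are good. Ultralimits commute with direct sums, and (b) follows.

(c) Suppose first that \eqref{close} holds for all $n$. We claim that a constituent $\sigma$ of $\pi'$ which is not equivalent to a constituent of $\pi$ has $\rho(\sigma S)\le1/4$. By the density theorem, some element $e$ of the free unital algebra on $S$ acts as $1$ in $\sigma$ and as $0$ in all constituents of $\pi\oplus\pi'$ inequivalent to $\sigma$. Then $\tr\pi'(eF)-\tr\pi(eF)$ is a positive integer multiple of $\tr\sigma F$. Hence $|\tr\sigma F|\le C'4^{-n}$ for all $n$ and all $F$ of length $n$. Applying this to the powers of $F$ gives $\rho(\sigma F)\le4^{-n}$, and the Berger--Wang theorem proves the claim.

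Next, the pairs which are not $L$-good form a closed set. Indeed, along a subsequence of a convergent sequence of such pairs, the offending constituents converge to a subquotient of the limit with $\rho\ge1/2$ and $r_L\le1/4$. One of its constituents is offending.

So if (c) fails, there are systems $\pi'_T$, $(C,T)$-close to $\pi_T\in\cG$, whose ultralimit $\pi'$ is not good. The ultralimit $\pi$ of the $\pi_T$ is good, and \eqref{close} holds for $\pi,\pi'$ and all $n$. This contradicts the claim.

(d) Otherwise an ultralimit $\pi'$ with JSR at least $1/2$ would contradict the same claim with $\pi=0$.
\end{proof}

\section{The tame radical and its BW-formula}

\subsection{Critical sets}
Call a precompact subset $N$ of a normed algebra \emph{critical} if $\rho(N)>0$ and $\rho(N/J)<\rho(N)$ for every non-zero closed ideal $J$. Zorn's lemma and Theorem \ref{known}(a) give the following reduction.

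\begin{lemma}\label{zorn}
If $M\subset A$ is precompact and $\rho(M)>0$, then there is a closed ideal $Q$ such that $\rho(M/Q)=\rho(M)$ and $M/Q$ is critical in $A/Q$.
\end{lemma}

Call an algebra $B\neq0$ \emph{rational} if $\sum\mathrm L_{a_i}\mathrm R_{b_i}=0$ on $B$, with $a_i,b_i\in B$, implies $\sum a_i\otimes b_i=0$. Such an algebra is prime, and its extended centroid is $\mathbb C$. Indeed, if $\lambda$ lies in the extended centroid, $0\ne a\in B$ and $b=\lambda a\in B$, then $\mathrm L_a\mathrm R_b=\mathrm L_b\mathrm R_a$, so $b\in\mathbb Ca$.

\begin{lemma}\label{rational}
A Banach algebra $B$ containing a critical set $N$ is rational.
\end{lemma}

\begin{proof}
Let $\theta$ be the shift on the compact space $\Sigma=\overline N^{\,\mathbb N}$, and let $B^1$ be the unitization of $B$. Consider the Banach algebra $\widetilde B$ of absolutely convergent series $\sum_{l\ge0}\phi_lU^l$ with $\phi_l\in C(\Sigma,B^1)$, where $U\phi=(\phi\circ\theta)U$. We identify $B$ with constant functions; these commute with $U$. Put $X=\chi U$, where $\chi$ is the first coordinate on $\Sigma$. Then $\|X^n\|=\|N^n\|$.

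Take $\lambda$ in the spectrum of $X$ with $|\lambda|=\rho(N)$. As $\lambda$ is a boundary point of the spectrum, $\lambda-X$ lies in a maximal left ideal. So $\lambda$ is an eigenvalue of $\pi(X)$ for a contractive, algebraically irreducible representation $\pi$ of $\widetilde B$. Let $Q=B\cap\ker\pi$. By a partition of unity, $C(\Sigma,Q)\subset\ker\pi$, and the distance from $\phi\in C(\Sigma,B)$ to $C(\Sigma,Q)$ is $\max_\omega\|\phi(\omega)/Q\|$. Therefore
\[
\rho(N)^n\le\|\pi(X^n)\|\le\|N^n/Q\| .
\]
Since $N$ is critical, $Q=0$.

Suppose that $\sum a_ixb_i=0$ for all $x\in B$, with the $a_i$ linearly independent. The identity then holds on the ideal of series with coefficients in $C(\Sigma,B)$. This ideal is not annihilated by $\pi$, so it acts irreducibly. By the density theorem, $\sum\pi(a_i)Y\pi(b_i)=0$ for every linear operator $Y$. Taking $Y$ of rank one and using the independence of the $\pi(a_i)$, we get $\pi(b_i)=0$. So all $b_i=0$.
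\end{proof}

\subsection{The radical $\R{tm}$}
Call a Banach algebra $B$ \emph{wild} if it is rational and $\R{hc}(B)=\R{cq}(B)=0$. Call a closed ideal $Q$ of a Banach algebra $A$ \emph{cowild} if $A/Q$ is wild. Let $\R{tm}(A)$ be the intersection of all cowild ideals of $A$, or $A$ if there are none.

\begin{lemma}\label{transfer}
Let $Q$ be a closed prime ideal of a Banach algebra $A$, and let $J\not\subset Q$ be a closed ideal. Then $B=A/Q$ is wild if and only if $I=J/(J\cap Q)$ is wild.
\end{lemma}

\begin{proof}
The algebra $I$ embeds contractively in $B$ as a non-zero ideal, and $\|by\|_I$ and $\|yb\|_I$ are at most $\|b\|_B\|y\|_I$ for $b\in B$, $y\in I$. In particular, a bounded subset of $I$ has the same JSR in both algebras. Since $B$ is prime, the left and right annihilators of $I$ in $B$ are zero.

If $B$ is rational and $\sum a_ixb_i=0$ on $I$, then $\sum a_iy\otimes b_i=0$ for all $y\in I$. If $I$ is rational and $\sum a_ixb_i=0$ on $B$, then $\sum ya_i\otimes b_iy'=0$ for all $y,y'\in I$. In both cases $\sum a_i\otimes b_i=0$, because the annihilators are zero. So $B$ and $I$ are rational simultaneously.

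If $a\ne0$ is compact in one of the two algebras, choose $y\in I$ with $ya\ne0$. Then $\mathrm W_{ya}=\mathrm L_y\mathrm W_a\mathrm R_y$ is compact on the other. If $a\neq0$ lies in $\R{cq}$ of one of them, choose $y\in I$ with $ay\ne0$. For $N$ precompact in the other, $yN$ is precompact in both, so $\rho(ayN)=0$. It remains to apply Theorem \ref{known}(b,c).
\end{proof}

\begin{theorem}\label{htr}
$\R{tm}$ is a hereditary topological radical.
\end{theorem}

\begin{proof}
Preimages of cowild ideals under continuous epimorphisms are cowild, which gives (H1). Condition (H2) is clear. Let $J$ be a closed ideal of $A$. By Lemma \ref{transfer}, $\R{tm}(J)\subset\R{tm}(A)$. Conversely, let $Q_0$ be cowild in $J$. As $J/Q_0$ is prime, $Q_0$ is an ideal of $A$, and $Q=\{a\in A:aJ\subset Q_0\}$ is a closed prime ideal with $Q\cap J=Q_0$. It is cowild by Lemma \ref{transfer}. Hence $J\cap\R{tm}(A)\subset Q_0$, and (H3) follows.
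\end{proof}

We keep the notation $\R{tm}$ for the regular extension to normed algebras.

\begin{proposition}\label{contains}
$\R{tm}$ is strictly larger than $\R{hc}^r\vee\R{cq}^a$. The ideal $\R{tm}(A)$ contains every one-sided ideal of $A$ that satisfies a polynomial identity and, if $A$ is a $C^*$-algebra, every GCR ideal.
\end{proposition}

\begin{proof}
We may assume that $A$ is complete. Let $B=A/Q$ be wild. Suppose that $B$ has a non-zero right ideal with a polynomial identity $p$, which we may take multilinear. For $a\neq0$ in this ideal, $p(ax_1,\dots,ax_n)$ is a non-trivial generalized polynomial identity of $B$. By Martindale's theorem \cite{Ma}, a prime algebra with extended centroid $\mathbb C$ and with such an identity has an idempotent $e\ne0$ with $\dim eBe<\infty$. Then $e$ is compact, a contradiction. Left ideals are treated in the same way.

By (H1), $Q$ contains $\R{hc}(A)$ and $\R{cq}(A)$. The image of $\R{cq}^a(A)$ in $B$ is therefore a commutative ideal, so it is zero. A non-zero image of a GCR ideal would contain a positive $a\ne0$ with $\overline{aBa}$ commutative \cite[Section 6.1]{Pe}, and $aB$ would satisfy $[x_1,x_2]x_3=0$. This proves all the inclusions.

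The algebra of $2\times2$ matrices over the disc algebra satisfies a polynomial identity. It is semisimple and has no non-zero commutative ideals. It has no non-zero compact elements, since $\mathrm W_a(z^nx)=z^n\mathrm W_a(x)$. So $\R{tm}$ is the whole of this algebra, while $\R{hc}^r\vee\R{cq}^a$ vanishes on it.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{formula}
Let $M$ be a precompact subset of a Banach algebra. If $r(M)<\rho(M)$, or if the JSR is discontinuous at $M$, then $\rho(M/Q)=\rho(M)$ for some cowild ideal $Q$.

Consequently, \eqref{main} holds for every precompact subset $M$ of every normed algebra $A$, and the JSR is continuous at $M$ if $\rho(M/\R{tm}(A))<\rho(M)$.
\end{theorem}

\begin{proof}
In both cases $\rho(M)>0$. Take $Q$ as in Lemma \ref{zorn}, and let $B$ be the quotient by $Q$. It is rational by Lemma \ref{rational}, and $\R{cq}(B)=0$ by Theorem \ref{known}(b). Suppose that $\R{hc}(B)\ne0$. Since $M/Q$ is critical, Theorem \ref{known}(c) applies to it. Thus $r(M)\ge r(M/Q)=\rho(M)$, and the JSR is continuous at $M$ by Theorem \ref{known}(d). This contradicts the hypothesis, so $B$ is wild. The remaining assertions follow by passing to the completion.
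\end{proof}

\begin{corollary}
Every normed algebra with a polynomial identity is a Berger--Wang algebra, and its JSR is continuous at all precompact sets. If $M$ is a precompact set of operators on a Banach space $\mathcal X$ whose image in the Calkin algebra generates an algebra with a polynomial identity, then $\rho(M)=r(M)$.
\end{corollary}

\begin{proof}
The first assertion is immediate. For the second, let $A$ be the closed algebra generated by $M$ and $\mathcal K(\mathcal X)$. Then $\mathcal K(\mathcal X)\subset\R{hc}(A)$ \cite[Section 4.3]{TS}, so a wild quotient of $A$ would satisfy a polynomial identity. Hence $\R{tm}(A)=A$.
\end{proof}

\section{Algebras of functions on words}

This section prepares both counterexamples. Let $V$ be a complex vector space. We call its elements \emph{letters} and consider finite words in them, including the empty word $\varnothing$. A word $w$ of length $|w|=l$ determines an elementary tensor in $V^{\otimes l}$. A \emph{language} is a non-empty set of words closed under taking contiguous subwords. For a set $P$ of words, $[P]$ is the language of all subwords of powers of members of $P$; we write $[w]$ for $[\{w\}]$.

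Let $\mathcal W_m$ be the Banach algebra of $\MM_m$-valued functions on words with
\[
(fg)(w)=\sum_{w=uv}f(u)g(v),\qquad \|f\|=\sum_{l\ge0}(1+l)^2\sup_{|w|=l}\|f(w)\|<\infty .
\]
Each language $\cL$ gives a submultiplicative seminorm
\[
|f|_\cL=\sum_{l\ge0}\sup\{\|f(w)\|:w\in\cL,\ |w|=l\}.
\]
Let $\mathcal A_m(\cL)$ be the set of functions on $\cL$, of finite norm, which on words of each length $l$ are given by a linear map $V^{\otimes l}\to\MM_m$. With the same product and norm, restricted to $\cL$, it is a Banach algebra. A linear functional on $V$ is regarded as a function supported on words of length one. In $\mathcal A_m(\cL)$ we have
\begin{equation}\label{diff}
\|fg\|\le2\|f\|\,|g|_\cL+2|f|_\cL\|g\| .
\end{equation}
Applied to $M^nM^n$, this shows in the usual way that the JSR of a bounded set $M$ may be computed with $|\cdot|_\cL$.

We extend elements of $\mathcal A_m(\cL)$ by zero to elements of $\mathcal W_m$. Their product in $\mathcal W_m$ agrees on $\cL$ with their product in $\mathcal A_m(\cL)$.

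For a word $w=w_1\cdots w_d$, extended periodically, and for $|s|\le1$, put
\[
\pi_{w,s}(f)=\sum_{l\ge0}s^l\sum_{i\in\mathbb Z/d}E_{i,i+l}\otimes f(w_{i+1}\cdots w_{i+l})\in\MM_{dm},
\]
where the $E_{i,i'}$ are matrix units. This is a representation of $\mathcal W_m$, and $\|\pi_{w,s}(f)\|\le|f|_{[w]}$. If $[w]\subset\cL$, it is also a representation of $\mathcal A_m(\cL)$. Let $\tau(f,w)$ be the sum of $\tr f$ over the $|w|$ cyclic rotations of $w$, counted with multiplicity. Then
\begin{equation}\label{trace}
\tr\pi_{w,s}(f)=d\,\tr f(\varnothing)+\sum_{i\ge1}s^{id}\,\frac{\tau(f,w^i)}{i}.
\end{equation}
From the coefficient of $s^d$ and from the definition of the norm we get
\begin{equation}\label{tau}
|\tau(f,w)|\le m|w|\max_{|s|=1}\rho(\pi_{w,s}(f)),\qquad \frac{|\tau(f,w^i)|}{i}\le\frac{m\|f\|}{i^2}.
\end{equation}

The next lemma says that sparse defects in periodic words do not create growth.

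\begin{lemma}\label{defect}
Given $m$, $d$ and $K\geq1$, there are $n$ and $R$ with the following property. Let $M\subset\mathcal W_m$, $\|M\|\le K$, and let $P$ be a set of non-empty words of length at most $d$ such that $\rho(\pi_{p,s}M)\le1/2$ for $p\in P$, $|s|=1$. Suppose that every word of length at most $R$ in a language $\cL$ falls into pieces belonging to $[P]$ after the removal of at most three letters. Then $|M^n|_\cL<1/4$.
\end{lemma}

\begin{proof}
The constants below depend only on $m,d,K$. By compactness of the family of closed sets of matrices of size at most $md$, norm at most $K$ and JSR at most $1/2$, we have $\|\pi_{p,s}M^n\|\le C_0(3/4)^n$. By the Leibniz rule, $\|(s\partial_s)^2\pi_{p,s}(F)\|\le C_1n^2(3/4)^n$ for $F\in M^n$ and $|s|=1$. Taking Fourier coefficients, we get the same bound for $|w|^2\|F(w)\|$, $w\in[P]$. So
\[
|M^n|_{[P]}\le C_2(1+n)^2(3/4)^n\qquad(n\ge0).
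\]

Let $w\in\cL$, $|w|\le R$, and mark the letters to be removed. The value $(f_1\cdots f_n)(w)$ is a sum over the factorizations of $w$ into $n$ words. Group the terms according to the indices and locations of the factors containing a marked letter. There are at most $(1+n)^3$ possible sets of indices. Within a group, the other factors sum to at most four products of the $f_i$, evaluated at words of $[P]$. Summing over the lengths of all these pieces, and estimating words longer than $R$ by the norm, we obtain
\[
|M^n|_\cL\le C_3(1+n)^{11}(3/4)^n+K^n/R^2 .
\]
Choose $n$ and then $R$.
\end{proof}

Suppose that a bounded set $M$ has $r(M)<\rho(M)$. Since $r(M^n)=r(M)^n$ and $\rho(M^n)=\rho(M)^n$, after scaling $M$ and replacing it by any sufficiently high power we have
\begin{equation}\label{normal}
\rho(M)=1,\qquad r(M)<b:=4^{-4}K^{-3},\quad\text{where } K=\|M\|\ge1 .
\end{equation}

\begin{lemma}\label{sum}
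Let $b=4^{-4}K^{-3}$. If $|\gamma_i|\le Ci^{-2}K^n$ for all $i\geq1$ and $|\gamma_i|\le Ci\,b^n$ for $i\le N$, then $\sum|\gamma_i|\le5C4^{-n}+CK^n/N$.
\end{lemma}

\begin{proof}
For $i\le N$ we have $|\gamma_i|\le C(ib^n)^{1/4}(i^{-2}K^n)^{3/4}=Ci^{-5/4}4^{-n}$. For $i>N$ use the first bound.
\end{proof}

\section{The largest BW-ideal problem}

\subsection{The construction}
Let $q_1=1$ and $q_{k+1}=h_kq_k$, where $h_k\ge3$ is chosen as follows. Take $T_k$ from Lemma \ref{good}(d) for $d=q_k$, $K=k$, $C=13q_k^2$. Take $R_k$ from Lemma \ref{defect} for $m=1$, $d=q_k$, $K=k$. We require that
\[
h_k-1\ge(4k)^{T_k},\qquad q_{k+1}\ge R_k .
\]
For $i\ge1$ let $\kappa(i)$ be the largest $k$ with $q_k\mid i$, and let $\xi_i\in\{0,1\}$ be its parity. Denote by $\Omega$ the set of subwords of $\xi=\xi_1\xi_2\cdots$, and put $u_k=\xi_1\cdots\xi_{q_k}$.

The sequence $\xi$ agrees with $u_ku_k\cdots$ outside the multiples of $q_{k+1}$. Hence each word of $\Omega$ recurs in $\xi$, and $\Omega$ contains all words of $[u_k]$ of length at most $(h_k-1)q_k$.

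No non-empty word has all its powers in $\Omega$. Indeed, let its length be $d$ and let $k=\kappa(d)$. A long $d$-periodic stretch of $\xi$ contains positions $i,i+d,i',i'+d$ with $\kappa(i)=k+1$ and $\kappa(i')=k+2$. Then $\kappa(i+d)=\kappa(i'+d)=k$, which forces $\xi_i=\xi_{i'}$, a contradiction.

Let $V$ have a basis $e_0,e_1,e_0',e_1'$, with coordinate functionals $x_0,x_1,x_0',x_1'$. For a binary word $v=v_1\cdots v_l$ and $z\in[0,1]$, let $v(z)$ be the word with letters $e_{v_i}+ze'_{v_i}$. Let $v'(z)$ be obtained from it by replacing the first letter by $e'_{v_1}$. Put
\[
\cL=\bigl[\{v'(z):\varnothing\ne v\in\Omega,\ 0\le z\le1\}\bigr],\qquad A=\{f\in\mathcal A_1(\cL):f(\varnothing)=0\}.
\]
By recurrence, $\cL$ contains each language $\Omega(z)=\{v(z):v\in\Omega\}$. Conversely, a word of $\cL$ in which the letters $e_0',e_1'$ do not occur lies in one of them. Let $I_z$ be the closed ideal of all $f\in A$ vanishing on $\Omega(z)$.

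\subsection{Sums of BW-ideals}

\begin{theorem}\label{nolargest}
The Banach algebra $A$ has the following properties.
\begin{itemize}
\item[(i)] $r(\{x_0,x_1\})=0$ and $\rho(\{x_0,x_1\})=1$.
\item[(ii)] $I_y+I_z=A$ whenever $y\ne z$.
\item[(iii)] Formula \eqref{bw} holds for each $J=I_z$ and every bounded $M\subset A$.
\end{itemize}
In particular, $A$ has no largest BW-ideal.
\end{theorem}

\begin{proof}
(i) The monomial $x_{v_1}\cdots x_{v_l}$ has norm $(1+l)^2$ if $v\in\Omega$, and is zero otherwise. So the JSR is $1$, while all monomials are nilpotent.

(ii) For $f\in A$ put
\[
g=\sum_{\varnothing\ne v\in\Omega}f(v(y))\,\frac{x'_{v_1}-zx_{v_1}}{y-z}\,x_{v_2}\cdots x_{v_{|v|}} .
\]
At each word of $\cL$ at most one term is non-zero, and $\|g\|\le\|f\|/|y-z|$. Clearly $g\in I_z$ and $f-g\in I_y$.

(iii) Suppose that the formula fails for $M$. We may assume \eqref{normal} and also $\|M/I_z\|\le1/4$. Fix $k\ge K$, $y\in[0,1]$ and $|s|=1$, and write $u=u_k$, $q=q_k$. For $f\in M$,
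\begin{equation}\label{small}
\|\pi_{u(z),s}(f)\|\le|f|_{\Omega(z)}\le\|f/I_z\|\le1/4 .
\end{equation}
We shall carry this smallness from $z$ to $y$.

Let $F$ be a product in $\mathcal W_1$ of $n$ elements of $M$. Let $v=u^i$ with $i\le h_k-1$. All rotations $\tilde v$ of $v$ lie in $\Omega$. Since $F$ is multilinear on $\cL$, differentiation letter by letter gives
\[
\frac{d}{dt}\,\tau(F,v(t))=\sum_{\tilde v}\tau(F,\tilde v'(t)),\qquad0\le t\le1,
\]
the sum being over the $iq$ rotations. Each $\pi_{\tilde v'(t),s'}$ with $|s'|=1$ is a representation of $A$. So by \eqref{tau} each summand has modulus at most $iq\,b^n$. The numbers
\[
\gamma_i=\frac{\tau(F,u(y)^i)-\tau(F,u(z)^i)}{i}
\]
therefore satisfy the hypotheses of Lemma \ref{sum} with $C=2q^2$ and $N=h_k-1$. From \eqref{trace} and \eqref{small} we get
\[
|\tr\pi_{u(y),s}(F)|\le q4^{-n}+10q^24^{-n}+\frac{2q^2K^n}{h_k-1}\le13q^24^{-n}\qquad(n\le T_k).
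\]
By the choice of $T_k$, $\rho(\pi_{u(y),s}M)<1/2$ for all $y$ and $s$.

Write $\cL=\cL'\cup\cL''$, where $\cL'$ comes from the words $v'(y)$ with $|v|>R_k$, and $\cL''$ from the others. A word of $\cL'$ of length at most $R_k$ contains at most one of the letters $e_0',e_1'$. Each of the at most two remaining pieces covers at most one position of $\xi$ divisible by $q_{k+1}$. So Lemma \ref{defect} applies to $\cL'$ with $P=\{u(y):0\le y\le1\}$.

The lemma also applies, with $d=R_k$, to $\cL''$ and $P=\{v'(y):|v|\le R_k\}$. Indeed, for these $p$ the Berger--Wang theorem gives $\rho(\pi_{p,s}M)\le r(M)<1/2$. Thus $|M^n|_\cL\le|M^n|_{\cL'}+|M^n|_{\cL''}$ decays exponentially. This contradicts $\rho(M)=1$.
\end{proof}

\begin{corollary}
The algebra $A$ has at least continuum many maximal BW-ideals. A quotient of a Berger--Wang Banach algebra need not be a Berger--Wang algebra.
\end{corollary}

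\begin{proof}
Each $I_z$ lies in a maximal BW-ideal \cite[Section 5.1]{TS}, and no BW-ideal contains two of them. The algebra $I_0$ is a Berger--Wang algebra. In its quotient $I_0/(I_0\cap I_1)\cong A/I_1$, the image of $\{x_0,x_1\}$ still has $r=0$ and $\rho=1$.
\end{proof}

The failure in quotients is the only obstacle to an optimal formula. Call a closed ideal a \emph{stable BW-ideal} if the closure of its image in every quotient by a closed ideal is a BW-ideal. The values of BW-radicals are of this kind.

\begin{proposition}\label{stable}
Every normed algebra $B$ has a largest stable BW-ideal. It is the intersection $J$ of all closed ideals $Q$ for which $B/Q$ contains a critical set $N$ with $r(N)<\rho(N)$.
\end{proposition}

\begin{proof}
Such a quotient $B/Q$ has no non-zero BW-ideals, so $J$ contains all stable BW-ideals. Let $M\subset B/I$ be precompact with $r(M)<\rho(M)$. Lemma \ref{zorn} gives an ideal $Q\supset I$ of the stated kind modulo which the JSR of $M$ is unchanged. As $Q\supset\overline{I+J}$, the same is true modulo $\overline{I+J}$. So $J$ is stable.
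\end{proof}

\section{The radical $\R{bw}$ and continuity of the JSR}

\subsection{The construction}
We use integer parameters $h_k,N_k,t_k,\omega_k\ge2$, where $t_k$ and $\omega_k$ increase to infinity. They are chosen in the order
\[
h_1,\ N_1,\ t_1,\ \omega_1,\ h_2,\ N_2,\dots,
\]
each sufficiently large in terms of the preceding ones. The requirements, finitely many for each parameter, appear in the proof of Lemma \ref{bwD}.

Now let $V$ have a basis $e_0,e_1,e_2,\dots$, with coordinate functionals $x_0,x_1,\dots$, and let $\varepsilon_k=2^{-k}$. Put $u_1=e_0$. Given a word $u_k$ of length $q_k$ ending in $e_0$, form $u_k^{h_k}$ and replace the last letter of the first copy of $u_k$ by
\[
\varepsilon_ke_0+e_k,\qquad -e_k,\qquad\text{or}\qquad \varepsilon_ke_0 .
\]
Call the resulting words $u_{k+1}$, $v_{k+1}$, $w_{k+1}$ respectively. They have length $q_{k+1}=h_kq_k$, and $w_{k+1}=u_{k+1}+v_{k+1}$ as tensors. Let $P_k$ be the finite set of concatenations of at most $N_k+3$ of these words in which both $u_{k+1}$ and $v_{k+1}$ occur. Put $P_{\le k}=P_1\cup\dots\cup P_k$ and $\cL=[\bigcup_kP_k]$. We record two properties.
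\begin{itemize}
\item[(L1)] $\cL$ contains all words of $[u_{k+1}]$, $[v_{k+1}]$ and $[w_{k+1}]$ of length at most $N_kq_{k+1}$.
\item[(L2)] If $p\in P_i$ and $i\ge k$, then $pp\cdots$ agrees with $u_ku_k\cdots$ outside the positions congruent to $0$ or $q_k$ modulo $q_{k+1}$. If $i>k$, the latter positions carry the letter $\varepsilon_ke_0+e_k$.
\end{itemize}

Let $m_1=1$ and $A_k=\mathcal A_{m_k}(\cL)$. Let $\Pi_k$ be the direct sum of the representations $\pi_{p,s}$ of $A_k$ with $p\in P_{\le k}$ and $s^{k!}=1$, and let $m_{k+1}=m_k+\dim\Pi_k$. Regard matrices as functions supported on $\varnothing$, and call them \emph{constants}. We embed $A_k$ in $A_{k+1}$ by
\[
\iota(f)=f\oplus\Pi_k(f).
\]
On constants this is a unital $*$-homomorphism. Up to a permutation of the basis, the image of $f$ in a later $A_i$ is the direct sum of $f$ and of constants of the form $\pi_{p,s}(f)$. So the norms $\|\cdot\|$ and $|\cdot|_\cL$ of these images increase to limits $\|f\|_*$ and $|f|_*$, and
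\[
\|f\|\le\|f\|_*\le2\|f\|,\qquad|f|_\cL\le|f|_*\le2|f|_\cL .
\]
Let $E$ be the completion of $\bigcup A_k$ in $\|\cdot\|_*$. Inequality \eqref{diff} holds in $E$ for $\|\cdot\|_*$ and the seminorm $|\cdot|_*$. Let $D$ consist of those $f\in E$ for which
\[
\|f\|_D=4\Bigl(\|f\|_*+\sup_k\omega_k\dist(f,A_k)\Bigr)<\infty .
\]
We have $\dist(fg,A_k)\le\dist(f,A_k)\|g\|_*+2\|f\|_*\dist(g,A_k)$. So $D$ is a unital Banach algebra, and the analogue of \eqref{diff} holds for $\|\cdot\|_D$ and $\|\cdot\|_*$. Finally, put
\[
A=D/\{f\in D:|f|_*=0\}.
\]
By the two inequalities of type \eqref{diff}, the JSR of a bounded subset of $D$, and hence of $A$, may be computed with $|\cdot|_*$.

\begin{lemma}\label{simple}
The algebra $A$ is simple. The elements $a_k=x_0-\varepsilon_kx_k$ of $A$ are nilpotent and converge to $x_0$, but $\rho(x_0)\ge1/4$.
\end{lemma}

\begin{proof}
The elements $x_k$ are bounded in $A_1$, so $a_k\to x_0$. The functional $a_k$ annihilates the letters $\varepsilon_ke_0+e_k$ and $-e_i$ for $1\le i<k$. By (L2) and the finiteness of $P_{\le k}$, every sufficiently long word of $\cL$ contains one of these letters. So $a_k$ is nilpotent. On the other hand,
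\[
\bigl(x_0^{q_k}(u_k)\bigr)^{1/q_k}=\prod_{i<k}\varepsilon_i^{1/q_{i+1}}\ge\prod_{i\geq1}2^{-i/2^i}=\frac14 .
\]

Let $f\in D$ and $|f|_*>0$. If $g\in A_k$ and $\|f-g\|_*\le|f|_*/2$, then $|g|_\cL\ge|f|_*/4$ and $\|g\|\le2\|f\|_*$. Hence $\sup_{w\in\cL}\|g(w)\|>\delta$, where $\delta>0$ depends only on $f$. Choose such a $g$ with $\|f-g\|_*<\delta$ as well. Then $c=\|\pi_{p,s}(g)\|>\delta$ for some $p\in\bigcup P_i$ and some root of unity $s$.

For large $i$, the constant $\pi_{p,s}(g)$ is a direct summand of the image of $g$ in $A_i$. So there are unit column vectors $\eta,\zeta\in\mathbb C^{m_i}$ such that $\zeta^*g\eta$ is the constant $c$. For an orthonormal basis $(\theta_l)$ of $\mathbb C^{m_i}$ put
\[
\Phi(X)=\sum_l(\theta_l\zeta^*)\,X\,(\eta\theta_l^*),\qquad X\in E.
\]
Then $\Phi(g)=c1$. At every stage from $i$ on, the row $(\theta_l\zeta^*)_l$ and the column $(\eta\theta_l^*)_l$ are constant and of norm one. So $\Phi$ is a contraction of $E$, and $\|1-c^{-1}\Phi(f)\|_*<1$. Spectral radii in $D$ and $E$ agree, so $\Phi(f)$ is invertible in $D$. Thus $f$ generates $D$ as an ideal, and $A$ is simple.
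\end{proof}

\subsection{The Berger--Wang formula in $A$}

\begin{lemma}\label{bwD}
The parameters can be chosen so that $\rho(M)=r(M)$ for every bounded subset $M$ of $D$, and hence of $A$.
\end{lemma}

\begin{proof}
Suppose that $M\subset D$ satisfies \eqref{normal}. Fix an integer $j\ge1/b$, and consider only indices $k\ge j$. Then $K\le k$ and $1/k\le b$. The conditions imposed below on the parameters with index $k$ use these two bounds in place of $K$ and $b$, and are imposed for all $j\le k$. So they do not depend on $M$.

For $f\in M$ choose $f_k\in A_k$ with $\|f-f_k\|_*\le K/(2\omega_k)$. Then
\begin{equation}\label{approx}
\|f_k\|_*\le K,\qquad\|f_{k+1}-\iota(f_k)\|\le K/\omega_k .
\end{equation}
Let $\pi^k_{w,s}$ be the system $f\mapsto\pi_{w,s}(f_k)$ on $S=M$. For a product $F$ of elements of $M$, let $F_k$ be the corresponding product of the $f_k$ in $\mathcal W_{m_k}$. For each $l$ we have $\limsup_k|F_k^l|_\cL\le|F^l|_*$. By (L1), the words of $[u_k]$ of length at most $q_k$ lie in $\cL$, and the longer ones contribute $o(1)$ to $|F_k^l|_{[u_k]}$. Letting $l\to\infty$, we obtain, for $p\in\bigcup P_i$,
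\begin{equation}\label{usc}
\limsup_k\max_{|s|\le1}\rho(\pi^k_{p,s}F)\le\rho(F),\qquad\limsup_k\max_{|s|\le1}\rho(\pi^k_{u_k,s}F)\le\rho(F).
\end{equation}

\emph{Step 1. If $p\in P_{\le k}$, $|s|\le1$, and $F$ has length $n\le t_k$, then}
\begin{equation}\label{test}
\rho(\pi^k_{p,s}F)\le2b^n .
\end{equation}
For $i\ge k$, by \eqref{approx}, the matrix $\pi^{i+1}_{p,s}F$ is within $nK^n/\omega_i$ of a matrix having $\pi^i_{p,s}F$ as a direct summand. The sizes and norms of these matrices are bounded in terms of the parameters preceding $\omega_i$. So, if $\omega_i$ is large, uniform continuity of the spectral radius gives
\[
\rho(\pi^i_{p,s}F)\le\rho(\pi^{i+1}_{p,s}F)+2^{-i}i^{-t_i}.
\]
Here $i^{-t_i}\le b^n$. Summing over $i\geq k$ and using \eqref{usc}, we get \eqref{test}. If $t_k$ is large, Lemma \ref{good}(d) now gives $\rho(\pi^k_{p,s}M)<1/2$ for $p\in P_{\le k}$.

\emph{Step 2. For each $k$ there is $s$ with $|s|=1$ and $\rho(\pi^k_{u_k,s}M)>1/2$.}
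Otherwise apply Lemma \ref{defect} to $\{f_k:f\in M\}$ and $P=\{u_k\}\cup P_{\le k-1}$, with $k$ in place of $K$. Its numbers $n$ and $R$ are known before $h_k$ is chosen, so we may require that $q_{k+1}\ge R$ and $\omega_k\ge2nk^n$. By (L2) the lemma applies to $\cL$. It gives $|M^n|_*<\frac12+nK^n/\omega_k\le1$, contrary to $\rho(M)=1$.

\emph{Step 3. There are a finite set $M_0\subset M$ and a number $L$ such that all the systems $\pi^k_{u_k,s}$, $|s|=1$, with distinguished subset $M_0$, are $L$-good.}

Take $L$, $\beta$ and a uniformly $L$-good class $\cG_{j,j}$ from Lemma \ref{good}(a), for size $m_jq_j$ and bound $j$. The functions $s\mapsto\pi_{u_j,s}(f_j)$, $f\in M$, are uniformly bounded and $K$-Lipschitz. By the Arzel\`a--Ascoli theorem there is a finite $M_0$ for which $\pi^j_{u_j,s}\in\cG_{j,j}$ for all $|s|=1$.

Suppose that all $\pi^k_{u_k,s}$ lie in a uniformly $L$-good class $\cG_{j,k}$, determined by $j$ and the parameters preceding $h_k$. We pass to $k+1$ in four moves. Each produces a uniformly $L$-good class independent of $M$. Write $u,v,w,q$ for $u_{k+1},v_{k+1},w_{k+1},q_{k+1}$, and $h,N,m,\varepsilon$ for $h_k,N_k,m_k,\varepsilon_k$.

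(a) Let $g\in A_k$, and let $\hat g$ be a linear map on tensors that gives $g$. Define $\tilde g\in\mathcal W_m$ by $\tilde g(z)=\varepsilon^{l/q}\hat g(z)$ for words $z\in[u_k]$ of length $l\le Nq$, and by zero elsewhere. To an occurrence of such a $z$ in $u_ku_k\cdots$ there corresponds the subword $z'\in\cL$ in the same place of $ww\cdots$. As a tensor $z'=\varepsilon^tz$, where $t$ is the number of modified positions it covers. Thus
\begin{equation}\label{scale}
g(z')=\varepsilon^{t-l/q}\,\tilde g(z),\qquad|t-l/q|\le1 .
\end{equation}
Hence $\|\tilde g\|\le\|g\|/\varepsilon$. For $l\le q/2$ there is an occurrence with $t=0$, so that $\tilde g(z)=\varepsilon^{l/q}g(z)$. Therefore
\[
|\tilde g-g|_{[u_k]}\le\Bigl(\frac{\log(1/\varepsilon)}q+\frac8{\varepsilon q^2}\Bigr)\|g\|,
\]
whatever $N$ is. By Lemma \ref{good}(c), if $h$ is large, the systems $\tilde\pi_s:f\mapsto\pi_{u_k,s}(\tilde f_k)$ lie in a uniformly $L$-good class. By Lemma \ref{good}(b), so do the systems
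\[
\Sigma_s=\tilde\pi_s\oplus\tilde\pi_{s\lambda}\oplus\dots\oplus\tilde\pi_{s\lambda^{h-1}},
\]
where $\lambda$ is a primitive $q$-th root of unity. Let $T$ be given by Lemma \ref{good}(c) for this last class, size $2mq$, bound $k$ and $C=27mq$. Note that $T$ does not depend on $N$.

(b) By \eqref{trace}, $\Sigma_s$ has the same traces on all products as the system $f\mapsto\pi_{u_k^h,s}(\tilde f_k)$. The exponent $t-l/q$ in \eqref{scale} is the increment, along the occurrence, of a $q$-periodic function of the position. So a fixed diagonal matrix conjugates $\pi_{u_k^h,s}(\tilde g)$ to $\pi_{w,s}(g')$, where $g'$ is $g$ cut off at length $Nq$. Moreover $\|\pi_{w,s}(g-g')\|\le\|g\|/N^2$. Hence, if $N$ is large, $\pi^k_{w,s}$ is $(1,T)$-close to $\Sigma_s$.

(c) Expand $w^i=(u+v)^i$ and sort the terms by the first change of factor. This gives the tensor identity
\[
w^i-u^i-v^i=\sum_{l=1}^{i-1}(u^lv+v^lu)\,w^{i-l-1}.
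\]
For $i\le N$ the $2(i-1)$ words on the right lie in $P_k$, and by (L1) the rotations of all the words involved lie in $\cL$. So the identity is respected by $\tau(F_k,\cdot)$. We require that $N\ge(4k)^T$ and $t_k\ge T$. Let $F$ have length $n\le T$. By \eqref{tau} and \eqref{test}, the numbers
\[
\gamma_i=\frac{\tau(F_k,w^i)-\tau(F_k,u^i)-\tau(F_k,v^i)}{i}
\]
satisfy the hypotheses of Lemma \ref{sum} with $C=4mq$. Also $|\tr F_k(\varnothing)|\le2mb^n$, by \eqref{test} with $s=0$. Now \eqref{trace} gives
\[
|\tr\pi^k_{w,s}F-\tr\pi^k_{u,s}F-\tr\pi^k_{v,s}F|\le26mq\,4^{-n}.
\]
So $\pi^k_{u,s}\oplus\pi^k_{v,s}$ is $(27mq,T)$-close to $\Sigma_s$. By the choice of $T$ and Lemma \ref{good}(b), the systems $\pi^k_{u,s}$ lie in a uniformly $L$-good class.

(d) The number $m_{k+1}$ is now fixed. Apply Lemma \ref{good}(c) to the class just obtained, with size $m_{k+1}q$, bound $k$ and $C=3m_{k+1}q$. It gives a number $T'$ and a class, which we call $\cG_{j,k+1}$. By \eqref{approx}, $\pi^{k+1}_{u,s}$ is within $K/\omega_k$ of a direct sum of $\pi^k_{u,s}$ and of systems $\pi^k_{p,s'}$ with $p\in P_{\le k}$. If $t_k\ge T'$ and $\omega_k$ is large, then by \eqref{test} it is $(3m_{k+1}q,T')$-close to $\pi^k_{u,s}$. So it lies in $\cG_{j,k+1}$, and the induction is complete.

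\emph{Step 4.} By Steps 2 and 3, for each $k$ there are $s$ and a product $F$ of $L$ elements of $M_0$ with $\rho(\pi^k_{u_k,s}F)>4^{-L}$. Since $M_0$ is finite, one $F$ serves for infinitely many $k$. By \eqref{usc}, $\rho(F)\ge4^{-L}$. Thus $r(M)\ge1/4$, which contradicts \eqref{normal}.
\end{proof}

\begin{theorem}\label{discont}
There is a simple unital Banach algebra $A$ such that $\R{bw}(A)=A$, the equality $\rho(M)=r(M)$ holds for all bounded $M\subset A$, and an element $x$ with $\rho(x)>0$ is a limit of nilpotents. Thus $\rho(x/\R{bw}(A))<\rho(x)$, but the JSR is discontinuous at $\{x\}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{simple} and \ref{bwD}, it remains to find a BW-radical $\mathcal P$ with $\mathcal P(A)=A$. For a Banach algebra $B$, let $\mathcal P(B)$ be the intersection of those cowild ideals $Q$ for which $B/Q$ is not topologically isomorphic to $A$. Since $A$ is simple, $\mathcal P(A)=A$.

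If one of the two algebras in Lemma \ref{transfer} is isomorphic to $A$, then they coincide, because $A$ is simple and a non-zero unital ideal of a prime algebra is the whole algebra. So the proof of Theorem \ref{htr} shows that $\mathcal P$ is an HTR.

Let $M\subset B$ be precompact with $r(M)<\rho(M)$. Theorem \ref{formula} gives a cowild ideal $Q$ with $r(M/Q)<\rho(M/Q)=\rho(M)$. By Lemma \ref{bwD}, $B/Q$ is not isomorphic to $A$. Hence $\mathcal P(B)\subset Q$ and $\rho(M/\mathcal P(B))=\rho(M)$. So $\mathcal P(B)$ is a BW-ideal. Passing to completions, we see that $\mathcal P^r$ is a BW-radical on normed algebras.
\end{proof}

Theorems \ref{formula} and \ref{discont} together show that $\R{tm}$ is strictly smaller than $\R{bw}$. We have not obtained an intrinsic description of $\R{bw}$, and we do not know whether its value always coincides with the ideal of Proposition \ref{stable}.

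\end{document}
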